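\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Po}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dl}{\mathrm d}
\newcommand{\Gz}{\mathrm G_0(\gamma,\ka)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Meas}{Meas}

\title{A short proof of the moderate deviation bounds\\ for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

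\begin{abstract}
We give a short proof of the bounds of Eichelsbacher, Rai\v{c} and Schreiber
on moderate deviation probabilities for stabilizing functionals of Poisson
processes. In place of cumulant expansions and cluster measures we use one
induction, which shows that the Laplace transform of a bounded functional of
finite range has no zeros in a disc. Cauchy's estimate, applied along a
sequence of truncations, then bounds the cumulants. The argument needs only
the weaker of the two original sets of assumptions, and it lowers the exponent
$\gamma$ governing the range of the bounds from $1+\alpha+\beta d$ to
$\alpha+\beta d$. In particular, bounded functionals with a bounded radius of
stabilization satisfy the moderate deviation principle in the full range.
\end{abstract}

\section{Introduction, main results}

\subsection{Introduction}

Many statistics in geometric probability are sums of scores, one for each point
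of a random configuration, where each score is determined by the configuration
within a random distance of its point. This property, known as stabilization,
leads to general Gaussian limit theorems, see \cite{PY1,BY,Pe}. Moderate
deviation principles for several particular models were found in \cite{BESY}.
The general result is due to Eichelsbacher, Rai\v{c} and Schreiber
\cite[Theorem~1.3]{ERS}. They bound the relative error in the normal
approximation of the tails, assuming only that the moments of the score and of
its radius of stabilization grow at most like powers of a factorial.

The difficulty in their theorem is to bound the $k$-th cumulant by
$\la C^k(k!)^{1+\gamma}$, where $\la$ is the intensity. The deviation bounds
then follow from two classical inequalities \cite{RSS,BR}. In \cite{ERS}, which
refines the method of \cite{BY}, cumulant measures are written in terms of Palm
moment measures and decomposed into semi-cluster measures. These are estimated
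by a coupling, integrated over configurations of $k$ points, and summed over
partitions. The same scheme underlies \cite{GT} and \cite{Fe}. The latter paper
also points out and repairs a faulty volume estimate in \cite[Lemma~3.4]{ERS}.

The proof given here has no expansion and no counting of partitions, trees or
clusters. It has three steps.
\begin{enumerate}
\item An induction on the number of factors shows that a product of locally
dependent variables close to $1$ has non-zero expectation. It also bounds the
effect of inserting one more local factor (Lemma~\ref{product}).
\item By Cauchy's estimate, two bounded scores of finite range which rarely
differ therefore give nearly the same cumulants (Lemma~\ref{compare}).
\item We truncate the score at height of order $n^\alpha$ and at range of order
$n^\beta$. Consecutive truncations differ at a proportion $O(e^{-n})$ of the
points, so the changes in the cumulants can be summed over $n$
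(Lemma~\ref{growth}).
\end{enumerate}
The last passage, from cumulants to probabilities, uses the same two classical
inequalities as \cite{ERS}. No lemma proved in \cite{ERS} is needed.

The ingredients have precedents. The induction is modelled on Dobrushin's proof
that polymer partition functions do not vanish \cite{Do}, a relative of the
Lov\'asz local lemma \cite{ScS}. Barvinok \cite{Ba} gives a different induction
for products of locally dependent variables. Cumulant bounds and analyticity of
the cumulant generating function for $m$-dependent fields are studied in
\cite{He,GHH,Go}, and it was suggested in \cite[Remark~1.14]{ERS} that the
method of \cite{Go} might lower $\gamma$. Cutting off the radius and passing to
a field indexed by cubes goes back to \cite{AB,PY2}. For time series, Jirak
\cite{Ji} controls cumulants by lengthening the memory step by step, as we do
with the range. What we add is the weighted form of the induction, which allows
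any number of points in a cube, and the comparison in Lemma~\ref{compare}, which
needs no uniformity in space.

\subsection{Terminology and notation}

The setting is that of \cite{ERS}. Fix $d\in\N$ and a probability space
$(\mathcal M,\P_{\mathcal M})$ of marks. A \emph{point} $z$ is an element of
$\R^d\times\mathcal M$. Distances, dilations, subsets of $\R^d$ and functions on
$\R^d$ refer to its location only, while $\dl z$ is the product of Lebesgue
measure and $\P_{\mathcal M}$. We write $B_r(z)$ for the closed ball of radius
$r$ around $z$, and $\B(\R^d)$ for the bounded measurable functions on $\R^d$.

Let $\ka$ be a probability density on $\R^d$ vanishing outside a measurable set
$\Omega$. Let $\Po=\Po_{\la\ka}$ be a Poisson process with intensity
$\la\ka(z)\,\dl z$; it is almost surely finite. A \emph{geometric functional} is
a measurable function $g(z,\X)$ of a finite set $\X$ of points and a point
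$z\in\X$. For $z\notin\X$, we read $g(z,\X)$ as $g(z,\X\cup\{z\})$. For $g\ge0$,
the Mecke formula \cite[Theorem~4.1]{LP} states that
\begin{equation}\label{eq:Mecke}
 \E\sum_{z\in\Po}g(z,\Po)=\la\int\E\,g(z,\Po\cup\{z\})\,\ka(z)\,\dl z\,.
\end{equation}

Fix a real-valued geometric functional $\xi$, the score, and put
$\xi_\la(z,\X):=\xi(\la^{1/d}z,\la^{1/d}\X)$. Let $R_\la$ be a
$[0,\infty]$-valued geometric functional such that $\la^{-1/d}R_\la$ is a
\emph{radius of stabilization} for $\xi_\la$ inside $\Omega$. This means that
changing $\X\subseteq\Omega$ outside the ball of that radius around $z$, while
staying in $\Omega$, does not change $\xi_\la(z,\X)$. We only use the consequence
\begin{equation}\label{eq:stab}
 \xi_\la\bigl(z,\X\cap B_r(z)\bigr)=\xi_\la(z,\X)
 \qquad\text{whenever } r\ge\la^{-1/d}R_\la(z,\X)\,.
\end{equation}
For $f\in\B(\R^d)$, define
\[
 \langle f,\mu_\la\rangle:=\sum_{z\in\Po}f(z)\,\xi_\la(z,\Po)\,,\qquad
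 \bar\mu_\la:=\mu_\la-\E\mu_\la\,,\qquad
 \sigma_\la^2[f]:=\Var\langle f,\mu_\la\rangle\,.
\]
Finally, $c_k(Y)$ is the $k$-th cumulant of $Y$, and $\Phi$ is the standard
normal distribution function.

\subsection{Known results}

Consider the following conditions, required for some $A\ge1$, $\la_0>0$ and
$\alpha,\beta\ge0$, and for all $\la\ge\la_0$ and $k\in\N$:
\begin{align}
 \int\E\,|\xi_\la(z,\Po)|^k\,\ka(z)\,\dl z&\le A^k(k!)^\alpha\,,\label{eq:momxi}\\
 \int\E\,R_\la(z,\Po)^k\,\ka(z)\,\dl z&\le A^k(k!)^\beta\,.\label{eq:momR}
\end{align}
The deviation bounds of \cite{ERS} are stated under
Assumptions~$\mathrm G(\gamma,\ka)$. These require that $\ka$ be bounded and
almost everywhere continuous, that \eqref{eq:momR} hold, and that one of the
following be true:
\begin{itemize}
\item[(a)] \eqref{eq:momxi} holds and $\gamma=1+\alpha+\beta d$;
\item[(b)] a stronger form of \eqref{eq:momxi} holds, uniform in $z$ and in $O(k)$
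points added to $\Po$, and $\gamma=\max\{\alpha,1\}+\beta d$.
\end{itemize}
In either case $\gamma\ge1$. For moderate deviation principles, one also needs a
measure $m$ on $\R^d$ such that
\begin{equation}\label{eq:var}
 \lim_{\la\to\infty}\frac{\sigma_\la^2[f]}{\la}=\sigma^2[f]:=\int f^2\,\dl m
 \qquad\text{for all }f\in\B(\R^d)\,.
\end{equation}
This is known under Assumptions~$\mathrm{CV}(\ka)$ of \cite{ERS}, with
$m(\dl x)=V(\ka(x))\,\ka(x)\,\dl x$ for an explicit function $V$; see \cite{Pe}.

\subsection{Estimates on deviation probabilities}

We work under the following hypothesis, which is implied by both (a) and (b).

\medskip\noindent
\textbf{Assumptions $\Gz$.} The density $\ka$ is bounded, and \eqref{eq:momxi}
and \eqref{eq:momR} hold with $\alpha+\beta d\le\gamma$.

\medskip\noindent
All constants may depend on $d$, $\gamma$, $A$ and $\|\ka\|_\infty$.

\begin{theo}\label{main}
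Suppose that Assumptions~$\Gz$ hold, and let $f\in\B(\R^d)$.
\begin{enumerate}
\item[$(1)$] Suppose that $s:=\liminf_{\la\to\infty}\la^{-1/2}\sigma_\la[f]>0$.
Then there is $\la_1$ such that for all $\la\ge\la_1$ and
$0\le x/s\le C_1\la^{(1+\gamma)/(1+2\gamma)}$,
\[
 \left|\log\frac{\P\bigl(\pm\langle f,\bar\mu_\la\rangle\ge x\bigr)}
 {1-\Phi(x/\sigma_\la[f])}\right|
 \le C_2\left(\frac1{\la^{1/(2+4\gamma)}}
 +\frac{(x/s)^3}{\la^{(2+3\gamma)/(1+2\gamma)}}\right).
\]
The constants $C_1,C_2>0$ depend on $f$ only through $\|f\|_\infty/s$.
\item[$(2)$] If $\la\ge\la_0$ and $\sigma_\la[f]>0$, then for all $x\ge0$,
\[
 \P\bigl(\pm\langle f,\bar\mu_\la\rangle\ge x\bigr)\le
 \exp\left(-\frac14\min\left\{\frac{x^2}{\sigma_\la^2[f]},\
 \Bigl(\frac xb\Bigr)^{1/(1+\gamma)},\
 \Bigl(\frac{x^3}{\la b^3}\Bigr)^{1/(2+\gamma)}\right\}\right),
\]
where $b=C_3\|f\|_\infty$ and $C_3$ does not depend on $f$.
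\end{enumerate}
\end{theo}

\begin{rem}
In \cite[Theorem~1.3]{ERS}, part~(1) is printed with $x$ in place of $x/s$. That
form follows with the constants $C_1s$ and $C_2\max\{1,s^{-3}\}$. The factor $s$
is what makes the statement homogeneous in $f$. The proof in \cite{ERS} also
absorbs it into the constants in its last step, although the statement there
mentions only the ratio $\|f\|_\infty/s$. The distinction matters only when
$\gamma=\alpha+\beta d$, which for \cite{ERS} means case~(b) with $\alpha\ge1$.
Otherwise, apply part~(1) with $\alpha+\beta d$ in place of $\gamma$. All three
exponents of $\la$ strictly increase, so the printed form holds with
$C_1=C_2=1$ once $\la_1$ is enlarged.
\end{rem}

\subsection{Moderate deviation principles}

Theorems~1.4 and~1.5 of \cite{ERS} follow as well, with the same improvement in
$\gamma$. Let $\Meas(\R^d)$ be the space of finite signed measures, with the
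topology (the $\tau$-topology) and the $\sigma$-algebra generated by the maps
$\nu\mapsto\langle f,\nu\rangle$, $f\in\B(\R^d)$. The large deviation principle
(LDP) is understood as in \cite[Section~1.2]{DZ}. We put $0/0=0$ and $t/0=\infty$
for $t>0$.

\begin{theo}\label{MDP}
Suppose that Assumptions~$\Gz$ and \eqref{eq:var} hold. Let $a_\la\to\infty$
with $a_\la=o(\la^{1/(2+4\gamma)})$, and put
$\nu_\la:=a_\la^{-1}\la^{-1/2}\bar\mu_\la$. Then, with speed $a_\la^2$:
\begin{enumerate}
\item[$(1)$] for each $f\in\B(\R^d)$, the variables $\langle f,\nu_\la\rangle$
satisfy the LDP with good rate function $t\mapsto t^2/(2\sigma^2[f])$;
\item[$(2)$] the measures $\nu_\la$ satisfy the LDP in $\Meas(\R^d)$ with good
rate function $I$, where $I(\nu)=\frac12\int(\dl\nu/\dl m)^2\,\dl m$ if
$\nu\ll m$, and $I(\nu)=\infty$ otherwise.
\end{enumerate}
\end{theo}

\section{Applications}

If $\xi$ and the radii $R_\la$ are uniformly bounded, we may take $\gamma=0$. An
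example is the number of isolated vertices in the random geometric graph with
connection radius $\la^{-1/d}$. Theorem~\ref{MDP} then covers the full range
$1\ll a_\la\ll\la^{1/2}$, as predicted in \cite[Remark~1.14]{ERS}.

For the following models, \eqref{eq:momxi} and \eqref{eq:momR} are verified in
\cite[Section~2]{ERS}. In the last three rows, $\Omega$ is bounded and convex and
$\inf_\Omega\ka>0$.

\begin{center}
\begin{tabular}{lcccc}
Functional & $\alpha$ & $\beta$ & $\gamma$ in \cite{ERS} & $\gamma$ here\\ \hline
Random sequential packing, birth--growth & $0$ & $1$ & $d+1$ & $d$\\
Bounded nearest neighbor functionals & $0$ & $1/d$ & $2$ & $1$\\
Length of the nearest neighbor graph & $1/d$ & $1/d$ & $2$ & $1+1/d$\\
Edges in the sphere of influence graph & $2$ & $1/d$ & $3$ & $3$
\end{tabular}
\end{center}

\noindent
For some of the models in the first two rows, \cite{BESY} obtains the moderate
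deviation principle in the full range by using additional structure.

\section{Proofs of the results}

\subsection{Products of locally dependent random variables}

Let $\F_v$, $v\in\Z^d$, be independent $\sigma$-algebras. For a finite set
$S\subset\Z^d$, let $\F_S$ be generated by the $\F_v$ with $v\in S$, and put
$S^+:=S+\{-1,0,1\}^d$. We write $v^+$ for $\{v\}^+$, so that $v^{++}$ has $5^d$
elements. Set
\[
 \delta:=\tfrac13\cdot18^{-5^d}\,.
\]
In the next lemma, all random variables are assumed to have finite moments of
all orders.

\begin{lemm}\label{product}
For $v\in\Z^d$, let $W_v$ be $\F_v$-measurable and let $Y_v$ be complex-valued
and $\F_{v^+}$-measurable, with
\[
 W_v\ge3\,,\qquad \E W_v\le18\,,\qquad |Y_v|\le\delta W_v\,.
\]
For finite $V\subset\Z^d$, put $\Pi_V:=\prod_{v\in V}(1+Y_v)$ and
$W_V:=\prod_{v\in V}W_v$. Then $\E\Pi_V\ne0$, and for every finite $S$ and every
complex-valued $\F_S$-measurable $F$,
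\begin{equation}\label{eq:product}
 \bigl|\E[F\,\Pi_V]\bigr|\le\E\bigl[|F|\,W_{V\cap S^+}\bigr]\,|\E\Pi_V|\,.
\end{equation}
\end{lemm}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Write
$w:=\E[|F|\,W_{V\cap S^+}]$. Take any $v\in V$ and put $U:=V\setminus\{v\}$, so
that $\Pi_V=\Pi_U+Y_v\Pi_U$. The variable $FY_v$ is $\F_{S\cup v^+}$-measurable.
With $T:=(V\cap v^{++})\setminus S^+$, the induction hypothesis and
$|Y_v|\le\delta W_v$ give
\begin{equation}\label{eq:step}
 \bigl|\E[FY_v\,\Pi_U]\bigr|
 \le\delta\,\E\bigl[|F|\,W_{V\cap S^+}W_T\bigr]\,|\E\Pi_U|
 \le\tfrac13\,w\,|\E\Pi_U|\,.
\end{equation}
The second inequality holds because $T$ is disjoint from $S^+$, so that $W_T$ is
independent of $|F|\,W_{V\cap S^+}$, and because $\E W_T\le18^{5^d}$. Taking
$F=1$ and $S=\emptyset$ in \eqref{eq:step}, we get
\begin{equation}\label{eq:ratio}
 |\E\Pi_V|\ge\tfrac23\,|\E\Pi_U|>0\,.
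\end{equation}

If $V\cap S^+=\emptyset$, then $F$ is independent of $\Pi_V$ and
\eqref{eq:product} is clear. Otherwise, choose $v\in V\cap S^+$. Since $W_v\ge3$,
the induction hypothesis gives $|\E[F\,\Pi_U]|\le\frac13w\,|\E\Pi_U|$. Adding
\eqref{eq:step} and using \eqref{eq:ratio}, we obtain
$|\E[F\,\Pi_V]|\le\frac23w\,|\E\Pi_U|\le w\,|\E\Pi_V|$.
\end{proof}

\subsection{The bound on cumulants}

Theorem~\ref{main} rests on the following estimate.

\begin{lemm}\label{growth}
Under Assumptions~$\Gz$, there is a constant $C$ such that for all
$f\in\B(\R^d)$ and $\la\ge\la_0$, the variable $\langle f,\mu_\la\rangle$ has all
moments and
\[
 \bigl|c_k\bigl(\langle f,\mu_\la\rangle\bigr)\bigr|
 \le\la\,(C\|f\|_\infty)^k\,(k!)^{1+\gamma}\qquad\text{for all }k\in\N\,.
\]
\end{lemm}

We first compare two bounded functionals of finite range. Say that $g$ has
\emph{range} $r>0$ if $g(z,\X)=g(z,\X\cap B_r(z))$ for all $z$ and $\X$. It then
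also has every larger range.

\begin{lemm}\label{compare}
Let $g_0$ and $g_1$ be real-valued geometric functionals of range $r$, bounded by
$M>0$ in absolute value, and vanishing for $z$ outside a bounded set. Put
$H_i:=\sum_{z\in\Po}g_i(z,\Po)$. Suppose that
\[
 \rho\ge\max\{1,\la\|\ka\|_\infty r^d\}\qquad\text{and}\qquad
 \E\sum_{z\in\Po}\1\bigl(g_0(z,\Po)\ne g_1(z,\Po)\bigr)\le\la p\,.
\]
Then, with $K$ depending only on $d$,
\[
 |c_k(H_1)-c_k(H_0)|\le K\la\sqrt p\;k!\,M^k(\rho/\delta)^{k-1}
 \qquad\text{for all }k\in\N\,.
\]
\end{lemm}

\begin{proof}
Partition $\R^d$ into the cubes $Q_v:=r(v+[0,1)^d)$, $v\in\Z^d$, and let $v(z)$
be the index of the cube containing $z$. Let $\F_v$ be generated by
$\Po\cap Q_v$, and put $N_v:=|\Po\cap Q_v|$ and $W_v:=3e^{N_v/\rho}$. We shall use
twice that, by convexity,
\begin{equation}\label{eq:convex}
 e^{\theta u}-1\le\theta(e^u-1)\qquad(0\le\theta\le1,\ u\ge0)\,.
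\end{equation}
Since $N_v$ is Poisson with mean at most $\rho$, and $\rho\ge1$, this gives
$\E W_v^j\le3^j\exp(e^j-1)$ for $j\in\N$. In particular, $\E W_v\le18$.

For $0\le u\le1$, put $g_u:=(1-u)g_0+ug_1$ and $H_u:=(1-u)H_0+uH_1$. Let $X_v$ and
$D_v$ be the sums of $g_u(z,\Po)$ and of $(g_1-g_0)(z,\Po)$ over
$z\in\Po\cap Q_v$. Both are $\F_{v^+}$-measurable, and both vanish for $v$ outside
a deterministic finite set $V$. Let $t$ be complex with
$|t|\le t_0:=\delta/(M\rho)$. As $|X_v|\le MN_v$, the variables $Y_v:=e^{tX_v}-1$
satisfy
\[
 |Y_v|\le e^{\delta N_v/\rho}-1\le\delta W_v
\]
by \eqref{eq:convex}. So Lemma~\ref{product} applies, with $\Pi_V=e^{tH_u}$. It
shows that the entire function $t\mapsto\E e^{tH_u}$ has no zeros in $|t|\le t_0$.
Hence
\[
 h_u(t):=\frac{\E\bigl[(H_1-H_0)\,e^{tH_u}\bigr]}{\E e^{tH_u}}
\]
is analytic there. Apply \eqref{eq:product} with $F=D_v$ and $S=v^+$, sum over
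$v\in V$, and use the Cauchy--Schwarz inequality:
\begin{align*}
 |h_u(t)|&\le\sum_{v\in V}\E\bigl[|D_v|\,W_{v^{++}}\bigr]
 \le2M\,\E\sum_{z\in\Po}\1\bigl(g_0(z,\Po)\ne g_1(z,\Po)\bigr)\,W_{v(z)^{++}}\\
 &\le2M\,(\la p)^{1/2}\Bigl(\E\sum_{z\in\Po}W_{v(z)^{++}}^2\Bigr)^{1/2}.
\end{align*}
Adding $z$ to $\Po$ multiplies $W_{v(z)^{++}}^2$ by $e^{2/\rho}\le e^2$. By
\eqref{eq:Mecke}, the last expectation is therefore at most
$\la e^2(9e^{e^2-1})^{5^d}$. Thus $|h_u(t)|\le KM\la\sqrt p$ for $|t|\le t_0$.

For $t$ near $0$ we have $\partial_u\log\E e^{tH_u}=t\,h_u(t)$. Differentiating $k$
times at $t=0$ and applying Cauchy's estimate, we find that
\[
 |\partial_u c_k(H_u)|=k\,\bigl|h_u^{(k-1)}(0)\bigr|
 \le k!\,t_0^{1-k}\,KM\la\sqrt p\,.
\]
Integration over $0\le u\le1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
We may assume that $\|f\|_\infty=1$. For $n\in\N$, put
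\[
 M_n:=eA\,n^\alpha\,,\qquad r_n:=eA\,n^\beta\la^{-1/d}\,,
\]
and choose increasing balls $\Lambda_n\subset\R^d$ with
$\int_{\R^d\setminus\Lambda_n}\ka\le e^{-n}$. Call $z\in\Po$ \emph{$n$-bad} if
\[
 |\xi_\la(z,\Po)|>M_n\,,\qquad\text{or}\qquad \la^{-1/d}R_\la(z,\Po)>r_n\,,
 \qquad\text{or}\qquad z\notin\Lambda_n\,.
\]
Call every point $0$-bad. Use \eqref{eq:Mecke} and Markov's inequality with the
$n$-th moments in \eqref{eq:momxi} and \eqref{eq:momR}. Since $n!\le n^n$, we get
\begin{equation}\label{eq:bad}
 \E\,\bigl|\{z\in\Po: z\text{ is $n$-bad}\}\bigr|\le3\la e^{-n}\qquad(n\ge0)\,.
\end{equation}
Define $g_0:=0$ and, for $n\in\N$,
\[
 g_n(z,\X):=f(z)\,\xi_\la\bigl(z,\X\cap B_{r_n}(z)\bigr)\,
 \1\Bigl(\bigl|\xi_\la\bigl(z,\X\cap B_{r_n}(z)\bigr)\bigr|\le M_n,\
 z\in\Lambda_n\Bigr)\,,
\]
and let $H_n:=\sum_{z\in\Po}g_n(z,\Po)$. If $z$ is not $n$-bad, then
\eqref{eq:stab} gives $g_j(z,\Po)=f(z)\,\xi_\la(z,\Po)$ for all $j\ge n$. This has
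two consequences.

First, let $\tau$ be the least $n\in\N$ for which no point is $n$-bad. Then
$H_n=\langle f,\mu_\la\rangle$ for $n\ge\tau$, and $|H_n|\le M_\tau|\Po|$ for all
$n$. By \eqref{eq:bad}, $\P(\tau>n)\le3\la e^{-n}$, so $M_\tau|\Po|$ has all
moments. By dominated convergence, the moments of $H_n$ converge to those of
$\langle f,\mu_\la\rangle$. Hence so do the cumulants.

Second, $g_{n-1}$ and $g_n$ differ only at $(n-1)$-bad points. Both have range
$r_n$, are bounded by $M_n$ and vanish outside $\Lambda_n$. Lemma~\ref{compare}
with $p=3e^{1-n}$ and $\rho=\max\{1,\|\ka\|_\infty\}(eA)^dn^{\beta d}$ yields
\[
 |c_k(H_n)-c_k(H_{n-1})|\le\la\,C_0^k\,k!\;n^{\gamma k}e^{-n/2}
\]
for a constant $C_0$, because $\alpha+\beta d\le\gamma$.

It remains to sum over $n$, starting from $H_0=0$. For $\gamma>0$, the inequality
$y^k\le k!\,e^y$ with $y=n/(4\gamma)$ gives
$n^{\gamma k}\le(4\gamma)^{\gamma k}(k!)^\gamma e^{n/4}$. With $0^0=1$, this is
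also true for $\gamma=0$. Since $\sum_{n\ge1}e^{-n/4}\le4$, the lemma follows with
$C=4C_0(4\gamma)^\gamma$.
\end{proof}

\subsection{Proof of bounds on deviation probabilities (Theorem~\ref{main})}

We quote two classical results on a random variable $Y$ with $\E Y=0$ and with
all moments finite. In both, $\gamma\ge0$ and $\Delta>0$. The first is
\cite[Lemma~2.3]{SS} (see also \cite[Section~2.1]{DJS}), restricted to half of its
range and with the numerical constants suppressed. The second is the corollary to
\cite[Lemma~2.4]{SS}.

\begin{lemm}[Rudzkis, Saulis and Statulevi\v{c}ius \cite{RSS}]\label{RSS}
There is an absolute constant $K_0\ge1$ with the following property. Suppose that
$\Var Y=1$ and $|c_k(Y)|\le(k!)^{1+\gamma}/\Delta^{k-2}$ for $k\ge3$, and put
$D:=\Delta^{1/(1+2\gamma)}$. Then for $0\le y\le D/K_0$,
\[
 \frac{\P(Y\ge y)}{1-\Phi(y)}=e^{\ell}(1+\theta)\,,\qquad\text{where}\quad
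 |\ell|\le\frac{K_0\,y^3}{D}\,,\quad|\theta|\le\frac{K_0(1+y)}{D}\,.
\]
\end{lemm}

\begin{lemm}[Bentkus and Rudzkis \cite{BR}]\label{BR}
Suppose that $|c_k(Y)|\le(k!/2)^{1+\gamma}\,h/\Delta^{k-2}$ for some $h>0$ and all
$k\ge2$. Then for $x\ge0$,
\[
 \P(Y\ge x)\le\exp\Bigl(-\tfrac14\min\bigl\{x^2/h,\
 (\Delta x)^{1/(1+\gamma)}\bigr\}\Bigr)\,.
\]
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $f$ by $-f$, we need only treat the upper tail. Centering does not
change the cumulants of order $k\ge2$.

\medskip
(1): By Lemma~\ref{growth} with $k=2$, $s$ is finite. For large $\la$ we have
$\sigma_\la[f]\ge s\sqrt\la/2$. Put $B:=\max\{1,2C\|f\|_\infty/s\}$ and
$Y:=\langle f,\bar\mu_\la\rangle/\sigma_\la[f]$. For $k\ge3$, Lemma~\ref{growth}
gives
\[
 |c_k(Y)|\le(k!)^{1+\gamma}B^k\la^{-(k-2)/2}
 \le(k!)^{1+\gamma}\bigl(B^3/\sqrt\la\bigr)^{k-2}.
\]
So Lemma~\ref{RSS} applies with $D=B^{-3/(1+2\gamma)}\la^{1/(2+4\gamma)}$. If
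$D\ge4K_0$ and $0\le y\le D/(4K_0)$, then $|\theta|\le1/2$. Using $y\le1+y^3$, we
get
\[
 \left|\log\frac{\P(Y\ge y)}{1-\Phi(y)}\right|\le|\ell|+2|\theta|
 \le\frac{4K_0(1+y^3)}{D}\,.
\]
Now take $y=x/\sigma_\la[f]$, which is at most $2(x/s)\la^{-1/2}$.

\medskip
(2): Let $x>0$ and $b:=2^{1+\gamma}C\|f\|_\infty$, and let $L$ be the minimum in
the statement. Put $h:=x^2/L$ and $\Delta:=L^{1+\gamma}/x$. The three entries of
the minimum show, in turn, that
\[
 h\ge\sigma_\la^2[f]\,,\qquad 1/\Delta\ge b\,,\qquad h/\Delta\ge\la b^3\,.
\]
The first inequality is the hypothesis of Lemma~\ref{BR} for
$Y=\langle f,\bar\mu_\la\rangle$ and $k=2$. The other two give
$h/\Delta^{k-2}\ge\la b^k$ for $k\ge3$, and then the hypothesis follows from
Lemma~\ref{growth}. Since $x^2/h=(\Delta x)^{1/(1+\gamma)}=L$, we conclude that
$\P(Y\ge x)\le e^{-L/4}$.
\end{proof}

\subsection{Proof of moderate deviations (Theorem~\ref{MDP})}

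\begin{proof}[Proof of Theorem~\ref{MDP}]
\textit{Step 1: tails.} For $f\in\B(\R^d)$ and $t>0$,
\begin{equation}\label{eq:tail}
 \lim_{\la\to\infty}a_\la^{-2}\log\P\bigl(\langle f,\nu_\la\rangle\ge t\bigr)
 =-\frac{t^2}{2\sigma^2[f]}\,.
\end{equation}
To see this, take $x=t\,a_\la\sqrt\la$ in Theorem~\ref{main}, and note that
$a_\la^{1+2\gamma}=o(\sqrt\la)$. If $\sigma[f]>0$, the error in part~(1) is
$o(a_\la^2)$, and $\log(1-\Phi(y))\sim-y^2/2$ as $y\to\infty$. If $\sigma[f]=0$,
each entry of the minimum in part~(2), divided by $a_\la^2$, tends to infinity.
(When $\sigma_\la[f]=0$, the probability vanishes.)

\medskip
\textit{Step 2: finite dimensions.} Given $f_1,\dots,f_n\in\B(\R^d)$, put
$Z_\la:=(\langle f_i,\nu_\la\rangle)_{i\le n}$ and
$\Sigma:=(\int f_if_j\,\dl m)_{i,j\le n}$. Let
\[
 q(\theta):=\theta\cdot\Sigma\theta\,,\qquad
 J(w):=\sup_{\theta\in\R^n}\bigl(\theta\cdot w-q(\theta)/2\bigr)\,.
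\]
Then $J(\Sigma\theta)=q(\theta)/2$, and $J$ is infinite off the range of $\Sigma$.
So $J$ has compact level sets and is strictly convex where it is finite. By
\eqref{eq:tail}, for $t>0$ the probability of $\theta\cdot Z_\la\ge t$ decays with
rate $t^2/(2q(\theta))$. We show that $Z_\la$ satisfies the LDP with rate
function $J$; the case $n=1$ is part~(1).

Let $\Gamma$ be closed and $0<c<\inf_\Gamma J$. The open half-spaces
$\{w:\theta\cdot w>c+q(\theta)/2\}$ cover $\Gamma$, and each has rate at least $c$.
The complement of a large cube is a union of $2n$ half-spaces with rate at least
$c$. The part of $\Gamma$ inside the cube is compact, so finitely many half-spaces
suffice in all. This proves the upper bound.

Let $O$ be an open neighborhood of $w=\Sigma\theta$, and put
$G:=\{w':\theta\cdot w'\ge q(\theta)\}$, taking $\theta=0$ if $w=0$. Then
$\P(Z_\la\in G)$ has rate exactly $J(w)$, and $w$ is the unique minimizer of $J$ on
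$G$. Hence $\inf_{G\setminus O}J>J(w)$. By the upper bound,
$\P(Z_\la\in G\setminus O)=o(\P(Z_\la\in G))$. This proves the lower bound.

\medskip
\textit{Step 3: measures.} By the Dawson--G\"artner theorem
\cite[Theorem~4.6.9]{DZ}, LDPs with good rate functions for all
finite-dimensional projections imply the LDP in the algebraic dual of $\B(\R^d)$,
with the supremum of these functions as its good rate function. Here the supremum
is
\[
 \nu\mapsto\sup_{f\in\B(\R^d)}\Bigl(\langle f,\nu\rangle
 -\tfrac12\int f^2\,\dl m\Bigr)\,.
\]
The measure $m$ is finite by Lemma~\ref{growth}. The supremum is finite exactly
when $\nu$ is bounded in the seminorm of $L^2(m)$. By the Riesz representation
theorem, this means that $\nu=\varphi\,m$ for some
$\varphi\in L^2(m)\subseteq L^1(m)$, and the supremum is then
$\frac12\int\varphi^2\,\dl m$. Thus the rate function equals $I$ on $\Meas(\R^d)$
and is infinite elsewhere. As $\nu_\la$ takes its values in $\Meas(\R^d)$, the LDP
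restricts to this space.
\end{proof}

\end{document}
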